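\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Flooding of a rough potential by the true self-avoiding walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the true self-avoiding walk on $\Z$ in a potential, which is the lattice form of metadynamics. When the potential varies by much more than $\sqrt N$ over $N$ sites, we prove that the walk fills it like water. The local time converges to the depth of the water, and the law of the position is close in total variation to the uniform law on the lake that is currently rising. In a stable or fractional Brownian potential of index $H>1/2$, this gives a limit law on the scale $t^{1/(1+H)}$, instead of $(\log t)^{1/H}$ without the repulsion and $t^{2/3}$ without the potential. The main estimate bounds the probability that two points are flooded in the wrong order, with constants that do not depend on the potential.
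\end{abstract}

\maketitle

\section{Introduction.}

Let $V:\Z\to\R$ be a function, called the \emph{potential}. Let $w:\R\to(0,\infty)$ be continuous and non-decreasing, and suppose that $w(-u)$ decays at least exponentially fast as $u\to+\infty$. The \emph{true self-avoiding walk in the potential} $V$ is the right-continuous process $(X(t),t\geq0)$, started at $0$, which jumps from $x$ to $x\pm1$ at rate $w(\phi(t,x)-\phi(t,x\pm1))$, where
$$
\phi(t,x)=V(x)+L(t,x),\qquad L(t,x)=\int_0^t\ind_{X(s)=x}\ud s .
$$
The usual rates $e^{\beta u}$, $1\wedge e^{\beta u}$ and $(1+e^{-\beta u})^{-1}$ are allowed. We write $P_V$ for the law of the walk. If it reaches infinity in finite time, it is killed at that time.

Each of the two terms of $\phi$ has been much studied on its own. Without $L$, we have a random walk in a potential. When $V$ is random and asymptotically self-similar with index $H$, such a walk stays at the bottom of a valley, at a distance of order $(\log t)^{1/H}$, see Sinai \cite{Si} and Kawazu, Tamura and Tanaka \cite{KTT}. Without $V$, we have a version of the model of Amit, Parisi and Peliti \cite{APP}. It moves on the scale $t^{2/3}$, as shown by T\'oth \cite{To} for bond repulsion and by T\'oth and Vet\H{o} \cite{TV} for the present model. The limit process is the true self-repelling motion of T\'oth and Werner \cite{TW}. For bond repulsion the functional limit theorem is due to Kosygina and Peterson \cite{KP}, see also \cite{KMMP}.

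With both terms, $X$ is the lattice version of metadynamics, the sampling algorithm of Laio and Parrinello \cite{LP}. This algorithm rests on the belief that the local time fills the wells of $V$ one after another. To our knowledge, this has only been quantified for a fixed number of sites. Jourdain, Leli\`evre and Zitt \cite{JLZ} proved exponential ergodicity on a fixed segment, with a bound in terms of the total volume to be filled. Fort et al.\ \cite{FJKLS} computed exit times for the related Wang--Landau algorithm on three states. On the line, Mar\^ech\'e \cite{Ma} recently constructed the true self-repelling motion above a general barrier, which is the expected limit when $V$ is of order $\sqrt N$ over $N$ sites.

In this paper we determine the behavior of the walk when $V$ is of larger order. The difficulty is that the Ray--Knight description of \cite{TV} has centered increments only where the local time is large. Elsewhere they have a drift which depends on $V$, and there may be of order $N$ such sites. We have to show that these drifts never let the walk climb a slope without filling the valley behind it.

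We now describe the flooding of a function $v$ defined on $\Z$ or on $\R$. We write $[x,y]$ for the segment between $x$ and $y$, in either order, and $|\cdot|$ for Lebesgue measure. A \emph{cell} is a point $\gamma=(x,h)$ with $h\geq v(x)$. For two cells $\gamma=(x,h)$ and $\gamma'=(x',h')$, let $z$ be the median of $0$, $x$ and $x'$, and define the \emph{barriers}
$$
B(\gamma,\gamma')=h\vee\sup_{[z,x]}v,\qquad B(\gamma',\gamma)=h'\vee\sup_{[z,x']}v .
$$
We write $\gamma'\prec\gamma$ if $B(\gamma',\gamma)<B(\gamma,\gamma')$. This means that water poured at the origin reaches $\gamma'$ before $\gamma$.

Let $\mathcal D$ be the space of c\`adl\`ag functions on $\R$, with the Skorohod topology. We call $v\in\mathcal D$ \emph{admissible} if
\begin{itemize}
\item $v$ is continuous at $0$ and unbounded above on each half-line,
\item $\sup_{[y,0]}v\neq\sup_{[0,x]}v$ for almost every pair $y<0<x$.
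\end{itemize}
If water is poured at unit rate, the flooding time of a cell and the depth at time $t$ are
$$
A(\gamma)=\big|\{\gamma':\gamma'\prec\gamma\}\big|,\qquad
\Lambda(t,x)=\big|\{h\geq v(x):A(x,h)\leq t\}\big| .
$$
Let $\mathcal H$ be the countable set of suprema of $v$ over segments with rational endpoints. A cell $(x,h)$ is \emph{regular} if $v$ is continuous at $x$, $h>v(x)$ and $h\notin\mathcal H$. Almost every cell is regular. The \emph{lake} of a regular cell is $I\times\{h\}$, where $I$ is the interior of $\{y:\sup_{[x,y]}v<h\}$. We will see in Lemma \ref{lakes} that for almost every $t$, the regular cells with $A(\gamma)=t$ are those of a single lake $I_t\times\{h_t\}$. We put $\rho_t=\ind_{I_t}/|I_t|$.

For the walk, the flooding time of a cell is $T(x,h)=\inf\{t:\phi(t,x)>h\}$. Given a potential $V_N$ and real numbers $N,a_N>0$, we use the rescaled quantities
\begin{align*}
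v_N(x)&=\frac{V_N(\fl{Nx})}{a_N},&
\tau_N(x,h)&=\frac{T(\fl{Nx},a_Nh)}{Na_N},\\
L_N(t,x)&=\frac{L(Na_Nt,\fl{Nx})}{a_N},&
p_N(t,x)&=N\,P_{V_N}\big(X(Na_Nt)=\fl{Nx}\big),
\end{align*}
with $\tau_N(x,h)=\infty$ if $h<v_N(x)$. Our first result concerns deterministic potentials.

\begin{theo}\label{flood}
Suppose that, along a sequence $N\to\infty$, we have $a_N/\sqrt N\to\infty$ and $v_N\to v$ in $\mathcal D$, where $v$ is admissible. Then, for every $t_0>0$:
\begin{enumerate}
\item $\tau_N(\gamma)\to A(\gamma)$ in probability, for every regular cell $\gamma$;
\item $\sup_{t\leq t_0}\|L_N(t,\cdot)-\Lambda(t,\cdot)\|_{L^1(\R)}\to0$ in probability;
\item $\int_0^{t_0}\|p_N(t,\cdot)-\rho_t\|_{L^1(\R)}\ud t\to0$.
\end{enumerate}
\end{theo}

For random potentials the integral over time can be removed. We consider two cases.
\begin{itemize}
\item[(S)] $V(0)=0$, and the increments of $V$ are i.i.d.\ with a bounded density and infinite variance. Moreover $V(n)/a_n$ converges to a strictly $\alpha$-stable law, $0<\alpha\leq2$, which charges both half-lines. Here $v$ is the associated two-sided L\'evy process and $H=1/\alpha$.
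\item[(F)] $V$ is the restriction to $\Z$ of a fractional Brownian motion $v$ of index $H\in(1/2,1)$, and $a_N=N^H$.
\end{itemize}
We take $V_N=V$, and we choose $N\mapsto a_N$ continuous and increasing, so that $Na_N$ runs through all large times. We write $\P$ and $\E$ for the annealed law and expectation.

\begin{theo}\label{random}
In cases \emph{(S)} and \emph{(F)}, as $N\to\infty$,
$$
\big(v_N,\;L_N(1,\cdot),\;p_N(1,\cdot)\big)\xrightarrow{\ \mathcal L\ }\big(v,\;\Lambda(1,\cdot),\;\rho_1\big)
\quad\text{in }\mathcal D\times L^1(\R)\times L^1(\R).
$$
\end{theo}

Thus the repulsion destroys localization: given the potential, the walk is spread uniformly over an interval whose length is comparable to its displacement.

\begin{cor}\label{corlaw}
In cases \emph{(S)} and \emph{(F)}, define $N$ by $Na_N=t$. Let $U$ be uniform on $I_1$ given $v$, and let $(g,d)\times\{1\}$ be the lake of the cell $(0,1)$. Then, under $\P$,
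$$
\frac{X(t)}{N}\xrightarrow[t\to\infty]{\mathcal L}U,\qquad
\frac{L(t,0)}{a_N}\xrightarrow[t\to\infty]{\mathcal L}\Big(\int_g^d(1-v(x))\ud x\Big)^{-H/(1+H)} .
$$
When $a_N=N^H$, we have $N=t^{1/(1+H)}$.
\end{cor}

\begin{proof}
The first limit follows from Theorem \ref{random}. For $h>0$, the cell $(0,h)$ is a.s.\ regular and $A(0,h)$ has the law of $h^{1+1/H}A(0,1)$, see Section \ref{secrandom}. Moreover $A(0,1)=\int_g^d(1-v)$. Since $\{L(t,0)>a_Nh\}=\{\tau_N(0,h)<1\}$, the second limit follows from Theorem \ref{flood}(1) and Skorohod's representation theorem.
\end{proof}

Both theorems rest on the following estimate, in which nothing is assumed about the potential. We put $Q_n(\Delta)=\min(\Delta,\Delta^2/n)$.

\begin{theo}\label{race}
There are constants $c,C>0$, depending only on $w$, with the following property. Let $V$ be any potential, let $\Delta>0$ and $n\geq1$, and let $\gamma=(x,h)$ and $\gamma'=(x',h')$ be two cells of $V$ with $|x-x'|\leq n$. If $B(\gamma,\gamma')\geq B(\gamma',\gamma)+\Delta$, then
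$$
P_V\big(T(\gamma)<T(\gamma')\big)\leq Ce^{-cQ_n(\Delta)} .
$$
\end{theo}

The scale $\sqrt n$ is the correct one, because across a deep lake $\phi$ is a non-degenerate random walk (see the proof of Lemma \ref{flat}). Potentials of order $\sqrt N$, such as Sinai's, therefore belong to another regime, and we do not treat them.

The decomposition of the walk into independent edge processes, and their invariant law, are taken from \cite{TV}. The description of time as an area follows \cite{TW}. Uniformity of the position has two known analogues: the invariant measure on a segment in \cite{JLZ}, and Dumaz's theorem \cite{Du} on the true self-repelling motion conditioned on its local time.

Section \ref{secprofile} deals with an arbitrary potential and contains the proof of Theorem \ref{race}, whose main step is Proposition \ref{climb}. In Section \ref{secrough} we deduce Theorem \ref{flood}, and then Theorem \ref{random}.

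\section{Profile of the walk in an arbitrary potential.}\label{secprofile}

In this section all constants depend only on $w$. The values of $c$ and $C$ may change from line to line.

\subsection{Staircases.}

A \emph{staircase} is a process $(a,b)$ in the plane which moves at unit speed, either horizontally ($a$ increases) or vertically ($b$ increases). It turns at rate $w(a-b)$ when it is horizontal, and at rate $w(b-a)$ when it is vertical. These rules are invariant under diagonal translations and under the exchange of coordinates. We denote by $F(a)$ the largest ordinate of the staircase at abscissa $a$.

The direction and the difference $b-a$ form a Markov process. By \cite[Section 2.1]{TV}, the product of the uniform law on the two directions and of
$$
\pi(\mathrm du)=\frac1Z\exp\Big(-\int_0^u(w(r)-w(-r))\ud r\Big)\ud u
$$
is invariant for it. The law $\pi$ is symmetric and has exponential tails. A \emph{stationary staircase} is obtained by running this Markov process in equilibrium for $s\in\R$ and putting $a+b=s$. Its law has the two invariances above. For $\psi\geq0$, its function $\widetilde F$ satisfies
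$$
E\int\psi(a,\widetilde F(a))\ud a
=\frac12\iint\psi\Big(\frac{s-u}2,\frac{s+u}2\Big)\pi(\mathrm du)\ud s
=\iint\psi(a,a+u)\,\pi(\mathrm du)\ud a .
$$
By translation invariance, $\widetilde F(a)-a$ has law $\pi$ for every $a$.

Exponential convergence to $\pi$ is proved in \cite{TV} for a staircase started on the diagonal. We need estimates that are uniform in the starting point.

\begin{lem}\label{stair}
Consider a staircase started at $(a_0,b_0)$, and let $m\geq a_0\vee b_0$.
\begin{enumerate}
\item For $d\geq0$, it can be coupled with a stationary staircase so that the two curves coincide in the region $\{a\vee b\geq m+d\}$ with probability at least $1-Ce^{-cd}$.
\item There is a constant $p_0\in(0,1)$ such that, if the staircase starts vertically, then for all $a\geq a_0$ and $r\geq0$,
$$
P(F(a)\geq a+1)\geq p_0,\qquad P(F(a)<a-r)\leq Ce^{-cr}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
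Let $q=\exp(-\int_{-\infty}^0w)>0$. Below the diagonal, horizontal pieces turn at rate at least $w(0)$, and each vertical piece reaches the diagonal with probability at least $q$. The same holds above the diagonal, with the coordinates exchanged. So from any state with $a\vee b=m$, the next point $(\ell,\ell)$ visited on the diagonal satisfies
\begin{equation}\label{overshoot}
P(\ell>m+r)\leq e^{-qw(0)r}.
\end{equation}
In particular both coordinates tend to infinity and $F$ is finite.

(1) The crossings of the diagonal are alternately horizontal and vertical. By \eqref{overshoot}, there is a constant $K$ such that, from any state with $a\vee b=m$, a horizontal crossing occurs at a level in $[m,m+K]$ with probability at least $1/2$.

Consider the increase of level between two consecutive horizontal crossings. Keeping only the paths with exactly two turns, we see that its law is bounded below by the measure with density $q^2\,k*k$, where $k(s)=w(s)\exp(-\int_0^sw)\ind_{s>0}$. This density is at least some $\varepsilon_0>0$ on $[1,K+2]$. Hence, with probability at least $\varepsilon_0/2$, the staircase makes a horizontal crossing at a level which is uniform in $[m+K+1,m+K+2]$, whatever its state was.

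Observe the staircase at the first times when $a\vee b$ equals $m+j(K+2)$, $j\geq0$. We have shown that this Markov chain satisfies Doeblin's condition on its whole state space. Any two staircases can therefore be made to meet within $j$ steps with probability at least $1-(1-\varepsilon_0/2)^j$, and then to move together. This proves (1).

(2) A vertical piece at an abscissa in $[a-1,a]$ ends above $a+1$ with probability at least $p_1=\exp(-\int_{-\infty}^2w)$. If $a_0\geq a-1$, we apply this to the first piece. Otherwise, consider the time when the abscissa reaches $a-1$. Either the ordinate is already at least $a+1$, or the staircase turns before abscissa $a$ with probability at least $1-e^{-w(-2)}$. So we can take $p_0=(1-e^{-w(-2)})p_1$.

For the second bound we may assume $b_0<a-r$. Suppose that $a_0\leq a-r/2$. By \eqref{overshoot}, with probability at least $1-e^{-cr}$ the staircase visits the diagonal at a level in $[a-r/2,a]$, and then $F(a)\geq a-r/2$. Suppose now that $a_0>a-r/2$. Then $F(a)<a-r$ forces the first piece to turn below $a_0-r/2$. This has probability at most $\int_{-\infty}^{-r/2}w\leq Ce^{-cr}$.
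\end{proof}

\subsection{Ray--Knight description.}

As in \cite{TV}, attach independent staircases to the edges of $\Z$. The staircase of $\{x,y\}$ has one coordinate for $x$ and one for $y$. It starts at $(V(x),V(y))$, in the direction of the endpoint which is closer to $0$. While the walk is at $x$, the value $\phi(t,x)$ increases and the staircases of the two edges containing $x$ advance. When one of them turns, the walk crosses that edge. This process has the required jump rates. At all times, $(\phi(t,x),\phi(t,y))$ is the current point of the staircase of $\{x,y\}$, and its current direction is that of the endpoint closer to $X(t)$.

Let $F_{y,y'}$ be the function $F$ of the edge $\{y,y'\}$ when $y$ is taken as the abscissa. For a cell $\gamma=(x,h)$, define the \emph{profile} $\Phi^\gamma$ by $\Phi^\gamma(x)=h$ and
\begin{equation}\label{recursion}
\Phi^\gamma(y')=F_{y,y'}\big(\Phi^\gamma(y)\big)\quad\text{for each edge $(y,y')$ oriented away from $x$.}
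\end{equation}
We have $\Phi^\gamma\geq V$, and $\Phi^\gamma$ is a Markov chain on each side of $x$.

\begin{lem}\label{RK}
We have $T(\gamma)<\infty$ if and only if $\Phi^\gamma-V$ has finite support. In this case
$$
X(T(\gamma))=x,\qquad\phi(T(\gamma),\cdot)=\Phi^\gamma,\qquad T(\gamma)=\sum_y\big(\Phi^\gamma(y)-V(y)\big).
$$
\end{lem}

\begin{proof}
If $T(\gamma)<\infty$, then at that time the walk is at $x$ and $\phi(T(\gamma),x)=h$. For every edge oriented away from $x$, the staircase is then directed horizontally, which gives \eqref{recursion}. The local times add up to $T(\gamma)$, and only finitely many sites have been visited.

Conversely, the functions $F$ are non-decreasing, so by induction along the edges $\phi(t,\cdot)\leq\Phi^\gamma$ for $t<T(\gamma)$. If $\Phi^\gamma-V$ has finite support, the walk stays in a finite set before $T(\gamma)$, and its local times are bounded. Hence it is not killed before $T(\gamma)$, and $T(\gamma)<\infty$.
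\end{proof}

Note also that $X(t)=x$ implies $t=T(x,\phi(t,x))$. The next lemma says that the profile is nearly flat where it is far above the potential.

\begin{lem}\label{flat}
Let $K\subset\Z$ be a segment of length at most $n$ on which $V\leq m$. If $x\in K$ and $h\geq m+2\Delta$, then
$$
P_V\Big(\max_K|\Phi^{x,h}-h|\geq\Delta\Big)\leq Ce^{-cQ_n(\Delta)} .
$$
\end{lem}

\begin{proof}
By increasing $C$, we may assume $\Delta\geq\sqrt n$. Couple the staircases of $K$ with independent stationary ones, so that they coincide above the level $m+\Delta$. By Lemma \ref{stair}(1), this fails with probability at most $Cne^{-c\Delta}\leq C\Delta^2e^{-c\Delta}$.

With stationary staircases, \eqref{recursion} produces a random walk with step law $\pi$ on each side of $x$. By Bernstein's maximal inequality, it stays in $(h-\Delta,h+\Delta)$ on $K$, except with probability $Ce^{-cQ_n(\Delta)}$. When it does and the coupling succeeds, the two recursions agree on $K$.
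\end{proof}

\subsection{Crossing of a barrier.}

Between the walk and its starting point, the lower bound of Lemma \ref{flat} remains true with no assumption on the depth.

\begin{prop}\label{climb}
Let $(x,h)$ be a cell, let $z\in[0,x]$ and suppose that $n=|x-z|\geq1$. For every $\Delta>0$,
$$
P_V\big(\Phi^{x,h}(z)\leq h-\Delta\big)\leq Ce^{-cQ_n(\Delta)} .
$$
\end{prop}

\begin{proof}
Let $x=x_0,x_1,\dots,x_n=z$ be the sites from $x$ to $z$. We measure the profile from a deterministic non-increasing floor:
$$
S_k=\Phi^{x,h}(x_k),\qquad M_k=\max\{h-\Delta,V(x_k),\dots,V(x_n)\},\qquad D_k=S_k-M_k .
$$
Put $\delta_k=M_k-M_{k+1}\geq0$. If $\delta_k>0$ then $M_k=V(x_k)\leq S_k$. Thus
\begin{equation}\label{floor}
\delta_k>0\ \Longrightarrow\ D_k\geq0 .
\end{equation}
We will find a convex function $f$ such that $M_k+f(D_k)$ has non-negative drift.

\emph{Step 1: the increments.} Condition on $S_0,\dots,S_k$, and write $D=D_k$, $\delta=\delta_k$ and $\xi=S_{k+1}-S_k$. The staircase of $(x_k,x_{k+1})$ starts vertically, and both its initial coordinates are at most $M_k$. Let $\zeta$ have law $\pi$ and be maximally coupled with $\xi$. By Lemma \ref{stair}(1), $P(\xi\neq\zeta)\leq Ce^{-cD}$ when $D\geq0$.

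Put $\eta=\xi\wedge(\zeta\vee1)$. Then $\eta\leq\xi$, and $\eta=\zeta$ on $\{\xi=\zeta\}$. Lemma \ref{stair}(2) gives the first two of the bounds
\begin{equation}\label{eta}
P(|\eta|>r)\leq Ce^{-cr},\qquad P(\eta\geq1)\geq p_0,\qquad E\eta\geq-C_1e^{-c_1D}\ \text{ if }D\geq0 .
\end{equation}
The third follows from $E\zeta=0$ and the Cauchy--Schwarz inequality.

\emph{Step 2: the convex function.} Let $\theta=\log(1/p_0)$ and $D_*\geq1$. Define a $C^1$ function $f_0$ by
$$
f_0(y)=e^{\theta(y-D_*)}\ \text{ for }y\leq D_*,\qquad
f_0'(y)=\theta\big(2-e^{-c_1(y-D_*)}\big)\ \text{ for }y\geq D_* .
$$
It is positive and convex, and $0<f_0'\leq2\theta$. We claim that, if $D_*$ is large enough,
\begin{equation}\label{sub}
Ef_0(D+\eta)\geq f_0(D)\quad\text{for every value of }D .
\end{equation}
If $D\leq D_*-1$, the left-hand side is at least $p_0f_0(D+1)=f_0(D)$. If $D>D_*-1$, then $f_0''\geq c_2e^{-c_1(D-D_*)}$ almost everywhere on $[D,D+1]$, where $c_2>0$ does not depend on $D_*$. By convexity and \eqref{eta},
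\begin{align*}
Ef_0(D+\eta)-f_0(D)&\geq f_0'(D)E\eta+p_0\big(f_0(D+1)-f_0(D)-f_0'(D)\big)\\
&\geq e^{-c_1D}\big(-2\theta C_1+\tfrac12p_0c_2e^{c_1D_*}\big).
\end{align*}
We fix $D_*$ so that this is non-negative, which proves \eqref{sub}.

By \eqref{eta} there is a constant $\beta$ with $\beta p_0\geq1+E\eta^-$. Let $f$ be the multiple of $f_0$ such that $f'(0)=1+\beta$. It is Lipschitz, it satisfies \eqref{sub}, and $f(y)\geq y$ for all $y$.

\emph{Step 3: the drops of the floor.} Let $Y_k=M_k+f(D_k)$. As $D_{k+1}\geq D+\eta+\delta$,
$$
Y_{k+1}-Y_k\geq f(D+\eta)-f(D)+\int_0^\delta\big(f'(D+\eta+s)-1\big)\ud s .
$$
Suppose that $\delta>0$, so that $D\geq0$ by \eqref{floor}. The integrand is always at least $-1$, and it is at least $\beta$ for $s\geq\eta^-$. So the integral is at least $\beta\delta$ if $\eta\geq1$, and at least $-(\delta\wedge\eta^-)$ in every case. Hence, whether or not $\delta>0$,
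$$
Y_{k+1}-Y_k\geq W:=f(D+\eta)-f(D)+(\delta\wedge1)\big(\beta\ind_{\eta\geq1}-1-\eta^-\big).
$$
We have $EW\geq0$ and $|W|\leq C(1+|\eta|)$. By \eqref{eta}, there is $\lambda_0>0$ such that $Ee^{-\lambda W}\leq e^{C\lambda^2}$ for $0\leq\lambda\leq\lambda_0$. Iterating this conditional bound gives
$$
Ee^{-\lambda(Y_n-Y_0)}\leq e^{Cn\lambda^2}.
$$

Now $Y_0\geq M_0+D_0=h$. On the event $\{S_n\leq h-\Delta\}$ we have $V(z)\leq h-\Delta$, so that $M_n=h-\Delta$, $D_n\leq0$ and $Y_n\leq h-\Delta+f(0)$. The probability of this event is therefore at most $\exp(-\lambda\Delta+\lambda_0f(0)+Cn\lambda^2)$. We take $\lambda=\lambda_0\wedge(\Delta/2Cn)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{race}]
Let $z$ be the median of $0,x,x'$, and write $B=B(\gamma,\gamma')$. There is a cell $\gamma''=(x'',B)$ with $x''\in[z,x]$ and $T(\gamma'')\leq T(\gamma)$. Indeed, if $B=h$ we take $\gamma''=\gamma$. Otherwise we take $x''$ with $V(x'')=B$, and $T(\gamma'')$ is the hitting time of $x''$. By Lemma \ref{RK},
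$$
\{T(\gamma)<T(\gamma')\}\subset\{\Phi^{\gamma''}(x')\leq h'\}\subset\{\Phi^{\gamma''}(x')\leq B-\Delta\}.
$$
The site $z$ belongs to both $[0,x'']$ and $[x',x'']$. By Proposition \ref{climb} (or trivially if $z=x''$), we have $\Phi^{\gamma''}(z)>B-\Delta/3$, except with probability $Ce^{-cQ_n(\Delta)}$.

On $[z,x']$ we have $V\leq B-\Delta$, and the staircases of this segment are independent of $\Phi^{\gamma''}(z)$. We apply Lemma \ref{flat} from $z$, with $\Delta/3$ in place of $\Delta$. It gives $\Phi^{\gamma''}(x')>B-2\Delta/3$, except with probability $Ce^{-cQ_n(\Delta)}$.
\end{proof}

\begin{rem}
We have only used that $\Z$ is a locally finite tree. Theorem \ref{race} holds on any such tree, with the same constants.
\end{rem}

\section{Walk in a rough potential.}\label{secrough}

In Sections \ref{seclocal} and \ref{secposition} we work under the assumptions of Theorem \ref{flood} and write $P$ for $P_{V_N}$.

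\subsection{Asymptotic behavior of the local time.}\label{seclocal}

We begin with some properties of the relation $\prec$.

\begin{lem}\label{order}
Let $v$ be admissible.
\begin{enumerate}
\item Two regular cells either have the same lake or are comparable for $\prec$.
\item The function $A$ is constant on the regular cells of a lake.
\item If $v$ is continuous at $x$, then $h\mapsto A(x,h)$ is finite and strictly increasing on $(v(x),\infty)$, and tends to infinity.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\gamma=(x,h)$ and $\gamma'=(x',h')$ be regular, and suppose that their two barriers have the same value $B$. The function $v$ is continuous and smaller than $B$ at $x$ and at $x'$. So if a supremum of $v$ over a segment equals $B$, it is unchanged when an endpoint at $x$ or $x'$ is moved slightly.

Suppose that $h<B$. Then $B=\sup_{[z,x]}v$, and as $z\in\{0,x,x'\}$ we get $B\in\mathcal H$. Hence $h'<B$ too, and $B=\sup_{[z,x']}v$. This forces $z\notin\{x,x'\}$, so $z=0$ lies strictly between $x$ and $x'$. The two suprema remain equal for all pairs close to $(x,x')$, which contradicts admissibility.

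Thus $h=B$, and by symmetry $h'=B$. Then $\sup_{[x,x']}v\leq h$, and equality is excluded because $h\notin\mathcal H$. So the two lakes are the same.

(2) Let $\gamma_1=(x_1,h)$ and $\gamma_2=(x_2,h)$ with $\sup_{[x_1,x_2]}v<h$. Let $\gamma'=(x',h')$ be a cell, and let $z_i$ be the median of $0,x_i,x'$. If $z_1=z_2$, the barriers do not depend on $i$. If $z_1\neq z_2$, both lie in $[x_1,x_2]$. Then $B(\gamma_i,\gamma')=h$, and the condition $B(\gamma',\gamma_i)<h$ does not depend on $i$. In both cases $\gamma'\prec\gamma_1$ if and only if $\gamma'\prec\gamma_2$.

(3) The set $\{\gamma':\gamma'\prec(x,h)\}$ increases with $h$. It is bounded, because $v$ is locally bounded and unbounded above on both sides. Given $h_0>v(x)$, we have $\sup_{[x,y]}v<h_0$ for $y$ near $x$. For such $y$ and for $h,h'\geq h_0$, the relation $(y,h')\prec(x,h)$ means $h'<h$. The remaining claims follow.
\end{proof}

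\begin{proof}[Proof of Theorem \ref{flood}(1)]
Suprema of $v_N$ converge on segments whose endpoints are continuity points of $v$. So the rescaled barriers of two regular cells converge. Since $Q_{RN}(\varepsilon a_N)\to\infty$ for all $R,\varepsilon>0$, Theorem \ref{race} shows that, for regular cells,
\begin{equation}\label{ordered}
\gamma_1\prec\gamma_2\ \Longrightarrow\ P\big(\tau_N(\gamma_2)<\tau_N(\gamma_1)\big)\to0 .
\end{equation}
Fix a regular cell $\gamma=(x,h)$ and put
$$
\mathcal W=\{\gamma':\gamma'\prec\gamma\},\qquad
\mathcal W_N=\{\gamma'\in\R^2:\tau_N(\gamma')<\tau_N(\gamma)\}.
$$
Choose continuity points $\pm R$ of $v$, with $R>|x|$, such that the suprema of $v$ over $[|x|,R]$ and $[-R,-|x|]$ both exceed $h\vee\sup_{[0,x]}v$. By Theorem \ref{race}, with probability tending to one the walk does not hit $\fl{\pm NR}$ before the time $Na_N\tau_N(\gamma)$. On this event it is not killed before that time, and
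$$
\mathcal W_N\subset[-R,R]\times\R,\qquad\tau_N(\gamma)=|\mathcal W_N| .
$$

Let $K\geq|h|$ bound $|v_N|$ on $[-R,R]$ for all $N$, and let $\gamma'=(x',h')$ with $|x'|\leq R$. The probability that $\gamma'\in\mathcal W_N$ vanishes if $h'<-K$. For $N$ large and $h'\geq K+1$, it is at most $Ce^{-c(h'-K)}$, by Theorem \ref{race}. It tends to $0$ for almost every $\gamma'\notin\mathcal W$. Indeed, by Lemma \ref{order}(1), almost every such $\gamma'$ either lies below the graph of $v_N$ for large $N$, or is a regular cell with $\gamma\prec\gamma'$.

By dominated convergence, $|\mathcal W_N\setminus\mathcal W|\to0$ in probability. In particular $\tau_N(\gamma)<\infty$ with probability tending to one. By Lemma \ref{RK}, two distinct cells of $V_N$ cannot have the same finite flooding time. So \eqref{ordered} gives $P(\gamma'\in\mathcal W_N)\to1$ for every regular $\gamma'\in\mathcal W$. Therefore
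\begin{equation}\label{sets}
|\mathcal W_N\,\triangle\,\mathcal W|\to0\quad\text{in probability,}
\end{equation}
and $\tau_N(\gamma)\to|\mathcal W|=A(\gamma)$.
\end{proof}

Together with \eqref{ordered}, this shows that $\gamma_1\prec\gamma_2$ implies $A(\gamma_1)\leq A(\gamma_2)$ for regular cells. The relation $\gamma_1\prec\gamma_2$ persists when $\gamma_1$ is raised slightly. So Lemma \ref{order}(3) gives
\begin{equation}\label{strict}
\gamma_1\prec\gamma_2\ \Longrightarrow\ A(\gamma_1)<A(\gamma_2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{flood}(2)]
Fix $t>0$ and choose a regular cell $\gamma$ with $A(\gamma)>t$. With probability tending to one, $t<\tau_N(\gamma)<\infty$. In that case $\{\tau_N\leq t\}$ has measure $t$ and is contained in $\mathcal W_N$. By Lemma \ref{order} and \eqref{strict}, $\{A\leq t\}$ is contained in $\mathcal W$ up to a null set.

On the bounded set $\mathcal W$, part (1) shows that $\tau_N\to A$ in measure for the product of $P$ and Lebesgue measure. With \eqref{sets}, we obtain
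\begin{equation}\label{levels}
\big|\{\tau_N\leq t\}\,\triangle\,\{A\leq t\}\big|\to0\quad\text{in probability,}
\end{equation}
provided that $|\{A=t\}|=0$. Hence $|\{A\leq t\}|=t$ for all but countably many $t$, and then for all $t$ by monotonicity. So \eqref{levels} holds for every $t$.

Since $L_N(t,x)=|\{h:\tau_N(x,h)\leq t\}|$, the left-hand side of \eqref{levels} bounds the $L^1$ distance between $L_N(t,\cdot)$ and $\Lambda(t,\cdot)$. Both functions are $1$-Lipschitz in $t$ with values in $L^1(\R)$, so the convergence is uniform on $[0,t_0]$.
\end{proof}

\begin{lem}\label{lakes}
For almost every $t>0$, the regular cells with $A(\gamma)=t$ are those of exactly one lake $I_t\times\{h_t\}$. For every $t$ and every segment $J$,
\begin{equation}\label{disint}
\int_J\Lambda(t,x)\ud x=\int_0^t\!\int_J\rho_s(x)\ud x\ud s .
\end{equation}
\end{lem}

\begin{proof}
We have just seen that $A$ maps Lebesgue measure on the cells to Lebesgue measure on $\R_+$. So almost every $t$ is the value of $A$ at some regular cell. By Lemma \ref{order} and \eqref{strict}, two regular cells have the same value of $A$ if and only if they have the same lake. This proves the first claim.

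The left-hand side of \eqref{disint} is the integral of $\ind_J(x)\ind_{A(x,h)\leq t}$ over the cells. For each $h$, we may replace $\ind_J$ by its average over each lake of level $h$, since $A$ is constant there. This average is $\int_J\rho_{A(x,h)}$. Taking the image measure under $A$ gives \eqref{disint}.
\end{proof}

\subsection{Position of the walk.}\label{secposition}

Formula \eqref{disint} identifies the limit of $p_N$ after averaging in time. To get convergence in $L^1$, we show that $p_N(t,\cdot)$ is nearly constant on the lake.

Let $J$ be a segment of positive length. Let $h_0$ be larger than the supremum of $v$ over some neighborhood of $J$. Put
$$
\mathcal T(J,h_0)=\{t\leq t_0:\ J\subset I_t,\ h_t>h_0\}.
$$

\begin{lem}\label{constant}
There are functions $\bar p_N$ such that
$$
\int_{\mathcal T(J,h_0)}\int_J|p_N(t,x)-\bar p_N(t)|\ud x\ud t\to0 .
$$
\end{lem}

\begin{proof}
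Let $K=\{l,\dots,r\}$ be the set of sites $\fl{Nx}$ with $x\in J$. There is $\kappa>0$ such that $V_N\leq a_N(h_0-\kappa)$ on $K$ for large $N$. Let $G_s$ be the event that $\phi(s,\cdot)\geq a_Nh_0$ on $K$.

Let $t\in\mathcal T(J,h_0)$, and choose a regular cell $(x,h)$ with $x\in J$ and $h_0<h<h_t$. Then $A(x,h)<A(x,h_t)=t$. By Theorem \ref{flood}(1) and Lemmas \ref{RK} and \ref{flat},
\begin{equation}\label{deep}
P(G_{Na_Nt})\to1 .
\end{equation}

Put $s_0=Na_Nt_0$. Let $\mathcal G$ be the set of functions $\psi\geq V_N$ such that $\psi\geq a_Nh_0$ on $K$, and such that $\psi-V_N$ has finite support and sum at most $s_0$. For $k\in K$, define a measure on $\mathcal G$ by
$$
\mu_k(\cdot)=\int_0^{\infty}P\big(X(s)=k,\ \phi(s,\cdot)\in\cdot\,\big)\ud s
=\int_{a_Nh_0}^{a_Nh_0+s_0}P\big(\Phi^{k,h}\in\cdot\,\big)\ud h .
$$
The equality follows from Lemma \ref{RK} and the change of variable $h=\phi(s,k)$.

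In the last expression, replace the staircases of $K$ by stationary ones, and call the resulting measure on $\mathcal G$ $\widetilde\mu_k$. A profile in $\mathcal G$ only uses these staircases above the level $a_Nh_0$. By Lemma \ref{stair}(1),
$$
\|\mu_k-\widetilde\mu_k\|_{TV}\leq Cs_0(r-l)e^{-c\kappa a_N}.
$$
With stationary staircases and with $h$ distributed according to Lebesgue measure on $\R$, the profile on $K$ has density
$$
\prod_{l\leq j<r}\frac{\mathrm d\pi}{\mathrm du}\big(\psi(j+1)-\psi(j)\big),
$$
because $\pi$ is symmetric. This does not depend on $k$. Outside $K$, the profile is obtained from $\psi(l)$ and $\psi(r)$ by a recursion which does not depend on $k$ either. Hence $\widetilde\mu_k=\widetilde\mu_l$.

The image of $\mu_k$ under $\psi\mapsto\sum_y(\psi(y)-V_N(y))$ has density $P(X(s)=k,G_s)$ on $[0,s_0]$. Therefore
$$
\frac1{s_0}\int_0^{s_0}\sum_{k\in K}\big|P(X(s)=k,G_s)-P(X(s)=l,G_s)\big|\ud s\leq C(r-l+1)^2e^{-c\kappa a_N}.
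$$
The right-hand side tends to $0$, since $a_N/\sqrt N\to\infty$. By \eqref{deep} and dominated convergence, the lemma holds with $\bar p_N(t)=NP(X(Na_Nt)=l,\,G_{Na_Nt})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flood}(3)]
Fix $\varepsilon\in(0,1)$. Almost every $t\leq t_0$ belongs to a set $\mathcal T(J,h_0)$ such that $h_0$ and the endpoints of $J$ are rational and $|J|\geq(1-\varepsilon)|I_t|$. Up to a null set, we can thus split $[0,t_0]$ into countably many measurable sets, on each of which a single pair $(J,h_0)$ works. Let $\mathcal T$ be one of them, and put $m_N(t)=\int_Jp_N(t,x)\ud x\in[0,1]$.

We have $\int_0^tm_N(s)\ud s=E\int_JL_N(t,x)\ud x$. By part (2) and \eqref{disint}, $m_N$ converges weakly-$*$ in $L^\infty[0,t_0]$ to $t\mapsto\int_J\rho_t$. This limit is at least $1-\varepsilon$ on $\mathcal T$. For $t\in\mathcal T$, comparing both densities with $\ind_J/|J|$ gives
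$$
\|p_N(t,\cdot)-\rho_t\|_{L^1}\leq2(1-m_N(t))+2\int_J|p_N(t,x)-\bar p_N(t)|\ud x+2\varepsilon .
$$
By Lemma \ref{constant}, the integral of the left-hand side over $\mathcal T$ has upper limit at most $4\varepsilon|\mathcal T|$. This left-hand side is at most $2$, so we may sum over the sets $\mathcal T$. Then we let $\varepsilon\to0$.
\end{proof}

\subsection{Limit law in a random potential.}\label{secrandom}

\emph{From now on $V$ satisfies} (S) \emph{or} (F). In both cases $a_N$ is regularly varying with index $H$, the ratio $a_N/\sqrt N$ tends to infinity, and $v_N$ converges in law to the $H$-self-similar process $v$.

Let us check that $v$ is a.s.\ admissible. It is continuous at $0$. It is unbounded above on both sides, by \cite[Theorem VI.12]{Be} in case (S) and by the law of the iterated logarithm in case (F). By scaling, $M=\sup_{[0,1]}v$ and $M'=\sup_{[-1,0]}v$ are then positive.

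In case (S), $(\sup_{[0,x]}v,\sup_{[y,0]}v)$ has the law of $(x^HM,|y|^HM')$, since the two sides are independent. Fubini's theorem excludes ties for almost every $(y,x)$. In case (F), a tie would give two maximum points of $v$ on $[y,x]$. But a continuous Gaussian process whose increments all have positive variance a.s.\ attains its maximum at no more than one point \cite[Lemma 2.6]{KiP}.

By Fubini's theorem and scaling, for each fixed $h>0$ the cell $(0,h)$ is a.s.\ regular, and for each fixed $t>0$ the interval $I_t$ is a.s.\ defined. Scaling also gives
\begin{equation}\label{scaling}
A(0,h)\stackrel{\mathcal L}{=}h^{1+1/H}A(0,1),\qquad
(v,\rho_t)\stackrel{\mathcal L}{=}\big(\lambda^Hv(\cdot/\lambda),\ \lambda^{-1}\rho_1(\cdot/\lambda)\big),
\end{equation}
where $\lambda^{1+H}=t$.

To pass from most times to a fixed time, we delay the walk by lowering the potential near the origin. The next lemma shows that this hardly changes the law of $V$. Fix $\delta>0$ and put $n=4\fl{\delta N/4}$. Let $\Sigma=\sum_{0<k<n}V(k)$, and let $V^{\rm out}$ be the restriction of $V$ to $\Z\setminus(0,n)$.

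\begin{lem}\label{shift}
We have
$$
\lim_{\eta\to0}\ \limsup_{N\to\infty}\ \sup_{0\leq s\leq\eta Na_N}
\big\|\mathcal L(V^{\rm out},\Sigma-s)-\mathcal L(V^{\rm out},\Sigma)\big\|_{TV}=0 .
$$
\end{lem}

\begin{proof}
In case (F), let $\varphi\geq0$ be a non-zero smooth function with compact support in $(0,1)$. It belongs to the Cameron--Martin space of $v$. Subtracting $b\,\varphi(\cdot/n)$ from $v$, with $b=s/\sum_k\varphi(k/n)$, lowers $\Sigma$ by $s$ and leaves $V^{\rm out}$ unchanged. By self-similarity, the Cameron--Martin norm of this shift is a constant times $bn^{-H}$, which is at most $C(\delta)\eta$. The claim follows.

In case (S), the increments outside $[0,n]$ are independent of $(V(n),\Sigma)$, and $s/(na_n)\leq C(\delta)\eta$. Translations are continuous in $L^1$. So it suffices to show that the law of $(V(n)/a_n,\Sigma/(na_n))$ converges in total variation to a law with a density.

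This pair converges in law to $(v(1),\int_0^1v)$. Let $\chi$ be the characteristic function of $V(1)$, and put $u_j=u+(1-j/n)u'$. The characteristic function of the pair at $(u,u')$ is $\prod_{j=1}^n\chi(u_j/a_n)$. By the arithmetic-geometric mean inequality, its modulus is at most
\begin{equation}\label{amgm}
\frac2n\sum_{j=1}^{n/2}g_n(u_j)\,g_n(u_{j+n/2}),\qquad\text{where } g_n(u)=|\chi(u/a_n)|^{n/2}.
\end{equation}
The function $g_n$ is the characteristic function of a normalized sum of $n/4$ symmetrized increments. It converges pointwise to an integrable function $g$.

Gnedenko's local limit theorem \cite[Theorem 4.3.1]{IL} states that if i.i.d.\ variables with a bounded density are attracted to a stable law, then the densities of their normalized sums converge uniformly. At the point $0$ it gives $\int g_n\to\int g$. Hence $g_n\to g$ in $L^1(\R)$.

The linear maps $(u,u')\mapsto(u_j,u_{j+n/2})$ have bounded coefficients and determinant $-1/2$. So the integral of \eqref{amgm} outside a large ball is small, uniformly in $n$. The characteristic functions of the pair therefore converge in $L^1(\R^2)$. Its densities converge uniformly, and in $L^1$ by Scheff\'e's lemma.
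\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
By Skorohod's representation theorem and Theorem \ref{flood}(2), the pair $(v_N,L_N(1,\cdot))$ converges in law to $(v,\Lambda(1,\cdot))$. As $\Lambda(1,\cdot)$ and $\rho_1$ are functions of $v$, it remains to prove that $(v_N,p_N(1,\cdot))$ converges in law to $(v,\rho_1)$.

Fix $\kappa>0$. By \eqref{scaling}, we can choose $\varepsilon\in(0,\kappa)$ with $\P(A(0,3\varepsilon)\geq1)<\kappa$. Then we choose $\delta$ with $\P(\sup_{[0,\delta]}|v|\geq\varepsilon)<\kappa$. Finally we take any $\eta>0$ small enough for the upper limit in Lemma \ref{shift} to be less than $\kappa$.

Let $t\in[1,1+\eta]$, and put $s_1=Na_N$ and $s=(t-1)s_1$. For $N$ large, we can construct two potentials $V$ and $V'$ with the given law such that, with probability at least $1-3\kappa$,
\begin{equation}\label{pair}
V=V'\ \text{outside }(0,n),\qquad\sum_k\big(V(k)-V'(k)\big)=s,\qquad|V|\vee|V'|\leq\varepsilon a_N\ \text{on }[0,n].
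\end{equation}
On this event, we build walks $X$ in $V$ and $X'$ in $V'$ as follows. The edges outside $[0,n]$ carry the same staircases for both walks. On the edges of $[0,n]$, the staircases are coupled to coincide above the level $2\varepsilon a_N$. By Lemma \ref{stair}(1), this fails with probability at most $Cne^{-c\varepsilon a_N}$, which tends to $0$.

Suppose that the coupling succeeds, that $X$ is alive at time $s_1$, and that
\begin{equation}\label{wet}
\phi(s_1,\cdot)\geq2\varepsilon a_N\quad\text{on }[0,n].
\end{equation}
Let $\gamma=(X(s_1),\phi(s_1,X(s_1)))$, so that $T(\gamma)=s_1$ and $\Phi^\gamma=\phi(s_1,\cdot)$. By \eqref{wet}, $\gamma$ is also a cell of $V'$, and it has the same profile for both walks. Lemma \ref{RK} and \eqref{pair} show that $X'$ floods $\gamma$ at time $s_1+s$. Hence
$$
X'(ts_1)=X(s_1).
$$

By Theorem \ref{flood}(1), $X$ is alive at time $s_1$ with probability tending to one, and
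$$
\liminf_{N\to\infty}\P\big(T(0,3\varepsilon a_N)<s_1\big)>1-\kappa .
$$
Lemma \ref{flat}, with $m=\Delta=\varepsilon a_N$, then gives \eqref{wet}. Altogether, $X'(ts_1)=X(s_1)$ with probability at least $1-5\kappa$ for large $N$, uniformly in $t$. With primes referring to $V'$, this implies
$$
\E\|p_N(1,\cdot)-p'_N(t,\cdot)\|_{L^1}\leq10\kappa,\qquad
\P\big(\sup|v_N-v_N'|>2\kappa\big)\leq3\kappa .
$$

We use on $\mathcal D$ a metric for the Skorohod topology which is bounded by the uniform distance. Let $\Psi$ be a bounded Lipschitz function on $\mathcal D\times L^1(\R)$. As $V$ and $V'$ have the same law, for $N$ large
$$
\Big|\E\Psi\big(v_N,p_N(1,\cdot)\big)-\frac1\eta\int_1^{1+\eta}\E\Psi\big(v_N,p_N(t,\cdot)\big)\ud t\Big|\leq C_\Psi\,\kappa .
$$
By Theorem \ref{flood}(3) and Skorohod's representation theorem, the second term converges to $\eta^{-1}\int_1^{1+\eta}\E\Psi(v,\rho_t)\ud t$. By \eqref{scaling}, this tends to $\E\Psi(v,\rho_1)$ as $\eta\to0$. Since $\kappa$ is arbitrary, the theorem is proved.
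\end{proof}

\begin{rem}
In case (S), the bounded density was only used in Lemma \ref{shift}. Without it, for instance for integer-valued potentials, the convergence of $(v_N,L_N(1,\cdot))$ still holds. So does the convergence of the position, in the time-integrated form of Theorem \ref{flood}(3).
\end{rem}

\end{document}
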